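\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}

\newcommand{\scF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inj}{inj}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\title{Curvature and Volume of Intrinsic Flat Approximations}
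\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Krandel and Sweeney showed that every Riemannian $n$-sphere, $n\geq3$, is an intrinsic flat limit of manifolds with positive scalar curvature. We prove that every closed oriented $n$-manifold is a limit of manifolds whose curvature lies in a given open convex invariant cone, provided the cone contains the curvature of the round sphere and does not force positive Ricci curvature. The last restriction is necessary. If the limit has bounded geometry and volume $V$, then volume $O(V\log^nV)$ suffices. In dimension three a factor $\log V$ is unavoidable, even for nonnegative scalar curvature, and some compact integral current spaces without boundary cannot be reached with bounded volume and scalar curvature bounded below.
\end{abstract}
\maketitle

\section{Introduction}
Gromov \cite{Gro} raised the problem of whether a lower bound on scalar curvature survives in a Sormani--Wenger intrinsic flat ($\scF$) limit \cite{SW}. It need not, and this suggests a quantitative question.

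\begin{question}
Let $(M^n,g)$ be a closed oriented Riemannian manifold. How positively curved can a sequence be if it converges to $M$ in the $\scF$-sense, and how much volume does it need?
\end{question}

Lower scalar curvature bounds persist under $C^0$-convergence of metrics, by Gromov \cite{G} and Bamler \cite{B}. Mazurowski and Yao \cite{MY} proved the same in dimension three for almost $1$-Lipschitz surjections with convergent volumes, and the preprints \cite{VF1,VF2} treat volume preserving $\scF$-convergence to a smooth limit. Without convergence of volume the bounds can be lost; see Lee--Topping \cite{LT}, Kazaras--Xu \cite{KX}, and \cite[Section 6.8]{G4}.

The closest earlier work is that of Krandel and Sweeney \cite{KS}, which builds on Basilio, Kazaras, and Sormani \cite{BKS}. They proved that if $n\geq3$, $R_g\geq\kappa$, and $cd_g\leq d<d_g$, then $(M,d,\cur M)$ is an $\scF$-limit of manifolds with scalar curvature at least $\kappa-\frac1j$. They deduced that every metric on $\bS^n$ is a limit of manifolds with positive scalar curvature. The volumes there tend to that of a round sphere dominating the given metric. For a metric of bounded geometry and volume $V$, this can be of order $V^n$.

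We remove the restriction on the topology, strengthen the curvature condition, and make the volume nearly linear. A \emph{curvature cone} is an open convex $O(n)$-invariant cone $\cC$ of algebraic curvature operators that contains the identity $I$, the operator of the unit sphere. We call $\cC$ \emph{flexible} if it is not contained in $\{\Ric>0\}$. Positive scalar curvature, positive isotropic curvature ($n\geq4$), and $2$-positive Ricci curvature are flexible. So is the pinching condition $\Rm+\eta R\,I>0$, for every $\eta>0$. Throughout, $A$ and $c$ denote positive constants depending only on $n$, and manifolds are connected unless we say otherwise.

\begin{mainthm}\label{t:A}
Let $n\geq3$ and let $\cC$ be a flexible curvature cone. Let $(M^n,g)$ be a closed oriented manifold, scaled so that $|\sec|\leq1$ and $\inj\geq1$, and let $V$ be its volume. Then there are $\kappa>0$ and closed oriented locally conformally flat manifolds $(M_j^n,g_j)$ converging to $(M,g)$ in the $\scF$-sense, with
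\[
\Rm_{g_j}-\kappa I\in\cC,\qquad \vol(M_j)\leq AV\log^n(2+V),\qquad \diam(M_j)\leq2\diam(M)+1.
\]
\end{mainthm}

This follows from a statement about arbitrary limits, which also shows that flexibility is necessary. Write $Q_-=\max\{0,-\lambda_{\min}(Q)\}$. Let $\Delta^n$ be the regular simplex with unit edges. An integral current space $(X,d,T)$ has \emph{complexity at most $K$} if $T$ is the current of a singular cycle $\sum\pm\sigma_i$ with at most $K$ terms, where each $\sigma_i:\Delta^n\to\bar X$ is $1$-Lipschitz. All the limits in \cite{KS} have finite complexity.

\begin{mainthm}\label{t:B}
Let $n\geq3$, let $\kappa\in\R$, and let $\cC$ be a curvature cone.
\begin{enumerate}
\item If $\cC$ is flexible, then every $n$-dimensional integral current space $(X,d,T)$ with $\partial T=0$ is the $\scF$-limit of closed oriented locally conformally flat manifolds $(M_j,g_j)$ with
\[
\Rm_{g_j}-\kappa I\in\cC\qquad\text{and}\qquad\int_{M_j}(\Rm_{g_j}-\kappa I)_-^{n/2}\to0.
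\]
\item Suppose also that the space has diameter $D$ and complexity at most $K$, where $K\geq2$. Then the sequence in (1) can be chosen with
\[
\diam(M_j)\leq2D+1,\qquad\vol(M_j)\leq A(1+|\kappa|)^{1/2}K(1+D).
\]
If $\kappa$ is less than a positive number depending on the space, the volume bound can be replaced by $AK\log^nK$.
\item If $\cC$ is not flexible, then some Riemannian $n$-sphere is not an $\scF$-limit of closed oriented manifolds with $\Rm-\kappa I\in\cC$.
\end{enumerate}
\end{mainthm}

One would like to have linear volume in Theorem \ref{t:A}. One would also like bounded volume in Theorem \ref{t:B}(1), as in Wenger's compactness theorem \cite{W2}. Both are false, already for scalar curvature.

\begin{mainthm}\label{t:C}
Let $n=3$.
\begin{enumerate}
\item There are closed oriented manifolds $Y_k$ with $|\sec|\leq1$, $\inj\geq1$, and volumes $V_k\to\infty$ with the following property. Every sequence of closed oriented manifolds $M_j$ with $R_{g_j}\geq0$ that converges to $Y_k$ in the $\scF$-sense satisfies
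\[
\liminf_{j\to\infty}\vol(M_j)\geq cV_k\log V_k.
\]
Some such sequence has $\vol(M_j)\leq AV_k\log V_k$.
\item There is a compact geodesic integral current space without boundary, smooth and Riemannian away from one point, with the following property. If closed oriented manifolds $M_j$ converge to it in the $\scF$-sense and their scalar curvatures are uniformly bounded below, then $\vol(M_j)\to\infty$.
\end{enumerate}
\end{mainthm}

For positive scalar curvature in dimension three, the best power of the logarithm in Theorem \ref{t:A} therefore lies between $1$ and $3$. We do not determine it, and we do not prove Theorem \ref{t:C} for $n\geq4$.

To prove Theorem \ref{t:B}, we embed the limit in $\ell^\infty$ and write it as a sum of Lipschitz images of round spheres, which mostly cancel. Tunnels between the spheres then impose the distances of $\ell^\infty$. A random choice of the spheres at all scales keeps their total volume small. For Theorem \ref{t:C}, we slice $M_j$ by surfaces of prescribed mean curvature. Their genus is too small to carry the area form of a large hyperbolic surface unless $M_j$ has substantial volume at many distances from the limit.

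\section{Acknowledgements}
Several ideas below are borrowed. Tunnels go back to Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY}, and their use along a net is from \cite{BKS,KS}. Hoelzel \cite{H} proved surgery stability for curvature cones. A dichotomy related to Lemma \ref{l:cone} appears in \cite{GMS}, and Aubry \cite{Au} observed the flexibility of $L^{n/2}$ Ricci bounds for Gromov--Hausdorff convergence. Proposition \ref{p:random} adapts the random shifts of Miller--Peng--Xu \cite{MPX} and the telescoping argument of \cite{FRT}. Section \ref{s:lower} uses Gromov's $\mu$-bubbles \cite{G4}, the relation between such minimizers and total variation minimization \cite{Ch}, Thurston's straightening of simplices, and a barycenter in the spirit of \cite{BCG}.

\section{Background}
We use the integral currents of Ambrosio and Kirchheim \cite{AK}, with mass $\mathbf M$ and mass measure $\|T\|$. An integral current space $(X,d,T)$ consists of a metric space and an integral current on its completion $\bar X$, such that $X$ is the set where $\|T\|$ has positive lower density. A closed oriented manifold gives the space $(M,d_g,\cur M)$. In a complete metric space $Z$, put
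\[
d_F(T_1,T_2)=\inf\{\mathbf M(U)+\mathbf M(U'):T_1-T_2=U+\partial U'\},
\]
where $U$ and $U'$ are integral currents. The distance $d_\scF$ is the infimum of $d_F$ over isometric embeddings of the two spaces in a common $Z$.

\begin{theorem}[{\cite[Theorem 4.2]{SW}}]\label{t:SW}
If compact integral current spaces $X_j$ converge to a compact integral current space $X$ in the $\scF$-sense, then they all embed isometrically in one separable complete metric space in which the currents converge in $d_F$.
\end{theorem}

We may enlarge this space to $\ell^\infty$. The currents converge weakly. Since mass is lower semicontinuous on open sets, every point of $X$ is a limit of points of $X_j$.

Let $\phi_0,\phi_1$ be $1$-Lipschitz maps into a Banach space, and let $S$ be an integral $n$-current with bounded support. Pushing $[0,1]\times S$ forward by the linear homotopy (see \cite[Section 10]{AK} and \cite{W1}) gives
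\begin{equation}\label{e:homotopy}
d_F(\phi_{0\#}S,\phi_{1\#}S)\leq A\int|\phi_0-\phi_1|\,d(\|S\|+\|\partial S\|).
\end{equation}

We need two more known facts.

\begin{theorem}[\cite{BDG,Bo}]\label{t:tri}
A closed $n$-manifold with $|\sec|\leq1$ and $\inj\geq1$ has a triangulation whose $n$-simplices are $A$-biLipschitz images of $\Delta^n$.
\end{theorem}

\begin{theorem}\label{t:surf}
There are closed oriented hyperbolic surfaces $\Sigma_k$ of genus $\gamma_k\to\infty$ whose injectivity radii and diameters lie between $c\log\gamma_k$ and $A\log\gamma_k$.
\end{theorem}

These are congruence covers of an arithmetic surface. The bound on the injectivity radius is due to Buser and Sarnak \cite{BS}. The first eigenvalues are at least $\frac3{16}$, by the theorems of Selberg and Jacquet--Langlands, so the Cheeger constants are bounded below \cite{Bu}. Balls thus grow exponentially until they contain half the area, which bounds the diameter.

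\section{Proof of the Approximation Theorems}

\subsection{Construction of the tunnels}
For a unit vector $e$, let $\Pi$ be the orthogonal projection of $\Lambda^2\R^n$ onto $\Lambda^2e^\perp$. It is the curvature operator of $\bS^{n-1}\times\R$.

\begin{lemma}\label{l:cone}
A curvature cone $\cC$ is flexible if and only if $\Pi\in\cC$.
\end{lemma}
\begin{proof}
The Ricci tensor of $\Pi$ vanishes on $e$, which gives one direction. Conversely, let $Q\in\cC$ have $\Ric_Q(e,e)\leq0$. The stabilizer $O(n-1)$ of $e$ acts irreducibly and inequivalently on $\Lambda^2e^\perp$ and $e\wedge e^\perp$. Averaging $Q$ over it gives $a\Pi+b(I-\Pi)\in\cC$, with $(n-1)b=\Ric_Q(e,e)\leq0$. Adding $|b|I$ shows that $(a-b)\Pi\in\cC$. If $a>b$, we are done. Otherwise, averaging over $O(n)$ puts a nonpositive multiple of $I$ in $\cC$. Then $0\in\cC$, so the open cone $\cC$ is the whole space.
\end{proof}

Fix a smooth nondecreasing function $\zeta$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$.

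\begin{proposition}\label{p:end}
Let $n\geq3$, let $\cC$ be flexible, let $\lambda>\kappa\geq0$, and let $0<\rho\leq\frac1{2\sqrt\lambda}$. In the $n$-sphere of curvature $\lambda$, let $B$ be the smaller ball bounded by a round sphere of intrinsic radius $\rho$. For every small enough $\eps>0$ there is a metric $dt^2+w(t)^2g_{\bS^{n-1}}$ on $[0,l]\times\bS^{n-1}$, with $l\leq3\rho$ and $w\leq\rho$, such that:
\begin{enumerate}
\item $w=\eps$ near $t=0$, and a neighborhood of $\{t=l\}$ is isometric to a neighborhood of $\partial B$ in $B$;
\item $\Rm-\kappa I\in\cC$ and $\int(\Rm-\kappa I)_-^{n/2}\leq\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
With $e=\partial_t$, a metric of this form satisfies
\begin{equation}\label{e:warp}
w^2\Rm=(1-w'^2)\Pi-ww''(I-\Pi).
\end{equation}
In particular, the metric $(1-\sigma(r))^{-1}dr^2+r^2g_{\bS^{n-1}}$ has
\[
\Rm=\frac{\sigma}{r^2}\Pi+\frac{\sigma'}{2r}(I-\Pi).
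\]
The ball $B$ corresponds to $\sigma=\lambda r^2$ on $r\leq\rho$. We choose small numbers $\tau,\delta,\mu,\eps$, in this order, and first replace $\sigma$ by
\[
\sigma(r)=\lambda r^2\zeta(r/\delta)+\tau\big(1-\zeta(r/\rho)\big).
\]
For $r\geq\rho/3$ we have $\Rm=\lambda I+O(\tau\rho^{-2})$. For $\delta\leq r\leq\rho/3$ we have $\Rm=\lambda I+\tau r^{-2}\Pi$. If $\tau$ is small, then $\Rm-\kappa I$ is positive definite and lies in $\cC$ on both regions. For $r\leq\delta$ we have $\Rm-\kappa I=\tau r^{-2}\Pi+O(\lambda)$. This lies in $\cC$ if $\delta$ is small, and it contributes at most $A\lambda^{n/2}\delta^n$ to the integral. The radial length is at most $2\rho$. On $r\leq\delta/3$ the metric is a cone of slope $w'=b=\sqrt{1-\tau}$.

Next we open the tip of the cone. On $[1,e^{1/\mu}]$ put
\[
u(t)=1+b\int_1^t\zeta(\mu\log s)\,ds.
\]
Then $u=1$ near the left endpoint and $u'=b$ near the right one. Since $u\leq t$, we have $0\leq uu''\leq A\mu$. Also $\tau\leq1-u'^2\leq1$. For small $\eps$, the profile $w(t)=\eps u(t/\eps)$ has length at most $\rho$ and fits smoothly onto the cone at a radius less than $\delta/3$. By \eqref{e:warp}, $w^2(\Rm-\kappa I)$ is within $A(\mu+\kappa w^2)$ of the segment $[\tau,1]\Pi\subset\cC$. It therefore lies in $\cC$ when $\mu$ and $\eps$ are small. On this piece $(\Rm-\kappa I)_-\leq\kappa+w''/w$, the volume tends to $0$ with $\eps$, and
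\[
\int\Big(\frac{w''}{w}\Big)^{n/2}w^{n-1}\,dt=\int(ww'')^{\frac n2-1}w''\,dt\leq(A\mu)^{\frac n2-1}.
\]
The right side is small because $n\geq3$.
\end{proof}

\subsection{Sums of spheres are close to manifolds}
We identify an integral current in $\ell^\infty$ with the integral current space it defines. The next estimate is similar to that of Lakzian and Sormani \cite{LS}.

\begin{lemma}\label{l:flat}
Let $P^n$ be a closed oriented manifold, and let $W\subset P$ be a compact smooth domain, possibly disconnected. Suppose $f:W\to\ell^\infty$ does not increase the length of curves, and $\big||f(x)-f(y)|-d_P(x,y)\big|\leq\delta$ on $W\times W$, where $\delta>0$. Then every integral $n$-current $T$ in $\ell^\infty$ satisfies
\[
d_\scF(P,T)\leq d_F(f_\#\cur W,T)+\vol(P\setminus W)+A\delta\big(\vol(W)+\vol(\partial W)\big).
\]
\end{lemma}
\begin{proof}
The metrics of $P$ and $\ell^\infty$ extend to a metric on their disjoint union by
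\[
d(x,z)=\delta+\min_{y\in W}\big(d_P(x,y)+|f(y)-z|\big).
\]
Embed this union isometrically in a Banach space. There the inclusion of $W$ and the map $f$ are at distance $\delta$. Apply \eqref{e:homotopy} to each component of $W$ with its length metric, and use the triangle inequality.
\end{proof}

\begin{proposition}\label{p:real}
Let $n\geq3$, let $\cC$ be flexible, and let $\kappa\geq0$. Let $N$ be a nonempty finite disjoint union of oriented round $n$-spheres of curvatures greater than $\kappa$. Let $f:N\to\ell^\infty$ be $1$-Lipschitz on each sphere. For every $\eta>0$ there is a closed oriented locally conformally flat manifold $P$ with $\Rm-\kappa I\in\cC$,
\[
\int_P(\Rm-\kappa I)_-^{n/2}\leq\eta,\qquad\vol(P)\leq\vol(N)+\eta,\qquad\diam(P)\leq2\diam f(N)+\eta,
\]
and $d_\scF(P,T)\leq d_F(f_\#\cur N,T)+\eta$ for all integral $n$-currents $T$ in $\ell^\infty$.
\end{proposition}
\begin{proof}
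Let $\{p_i\}$ be a finite set that is $\delta$-dense in each sphere. For $i\neq j$ choose $q_{ij}$ within $\delta$ of $p_i$, with all these points distinct. For small $\rho$, remove a ball as in Proposition \ref{p:end} around each $q_{ij}$, and call the remainder $W$. Attach the ends given by that proposition, all with the same $\eps$. Join the ends at $q_{ij}$ and $q_{ji}$ by a cylinder of radius $\eps$ and length $|f(q_{ij})-f(q_{ji})|$, respecting orientations.

The result $P$ is connected and satisfies $\Rm-\kappa I\in\cC$. It is locally conformally flat, since it is locally a warped product of an interval and a round sphere. Below, the constants in $O(\rho)$ may depend on all the data fixed before $\rho$. The curvature integral, $\vol(P\setminus W)$, $\vol(N\setminus W)$, and $\vol(\partial W)$ are all $O(\rho)$.

Let $x,y\in W$ lie within $\delta$ of $p_i,p_j$. Travel from $x$ to $y$ through the tunnel between $q_{ij}$ and $q_{ji}$, or directly if $i=j$, going around the other removed balls. This gives
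\[
d_P(x,y)\leq|f(x)-f(y)|+8\delta+O(\rho).
\]
For the reverse inequality, extend $f|_W$ to $P$ by the constant $f(q_{ij})$ on the end at $q_{ij}$, and linearly along each cylinder. The extension does not increase length, apart from jumps of at most $2\rho$ across $\partial W$. Each component of $\partial W$ has intrinsic diameter $\pi\rho$. At an extra length $O(\rho)$, any path can therefore be changed to visit each component during at most one interval of time. Hence
\[
|f(x)-f(y)|\leq d_P(x,y)+O(\rho).
\]
Every point of $P$ is within $\frac12\diam f(N)+O(\rho)$ of $W$, which bounds the diameter. Now apply Lemma \ref{l:flat}, taking first $\delta$ and then $\rho$ small.
\end{proof}

\subsection{Decomposing a cycle into spheres}
A \emph{cell of size $s$} is a current $\phi_\#\partial\cur{[0,s]^{n+1}}$, where $\phi:[0,s]^{n+1}\to\ell^\infty$ is $1$-Lipschitz. The negative of a cell is a cell. Cubes, balls, simplices, and prisms are biLipschitz equivalent, and cubes can be subdivided. This gives three facts.
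\begin{itemize}
\item[(a)] A cell of size $s$ is the $1$-Lipschitz pushforward of a round $n$-sphere of radius $As$.
\item[(b)] The boundary of an $L$-Lipschitz image of $\Delta^{n+1}$ or $[0,1]\times\Delta^n$ is a cell of size $AL$. This applies to an affine $(n+1)$-simplex of diameter $L$.
\item[(c)] A cell of size $s$ is a sum of $m^{n+1}$ cells of size $s/m$.
\end{itemize}

\begin{lemma}\label{l:dense}
Let $(X,d,T)$ be an $n$-dimensional integral current space with $\partial T=0$, embedded isometrically in $\ell^\infty$. Then $T$ is a $d_F$-limit of finite sums of cells.
\end{lemma}
\begin{proof}
Truncating all coordinates at $\pm a$ is a $1$-Lipschitz map. It changes $T$ by a current of mass at most $2\|T\|(\{|z|>a\})$. So we may assume that $T$ has bounded support.

The measure $\|T\|$ is concentrated on a $\sigma$-compact set. On any compact subset of $\ell^\infty$, the identity is uniformly approximated by linear maps $Q$ of finite rank and norm one. Indeed, split $\mathbb N$ into finitely many sets on which the vectors of a finite net are almost constant, and use one coordinate from each set. By \eqref{e:homotopy}, $T$ is approximated by the cycles $Q_\#T$.

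These are classical integral cycles with compact support in finite dimensional spaces \cite[Theorem 11.1]{AK}. By the deformation theorem \cite[4.2.9]{F}, they are $d_F$-limits of integral polyhedral cycles. A polyhedral cycle bounds its cone, which is a finite sum of affine simplices. Now use (b).
\end{proof}

\begin{proposition}\label{p:random}
Let $(X,d,T)$, embedded isometrically in $\ell^\infty$, have complexity at most $K$, where $K\geq2$. Then $T$ is a finite sum of cells in the closed convex hull of $X$, whose sizes satisfy
\[
\sum s_i^n\leq AK\log^nK.
\]
\end{proposition}
\begin{proof}
Replace each $\sigma_i$ by the affine simplex with the same ordered vertices, and call the resulting cycle $z$. The linear homotopies are $A$-Lipschitz and agree on common faces. So $T-z$ is a sum of at most $K$ cells of size $A$, and it remains to decompose $z$. Let $E$ be its set of vertices, and put $L=\log((n+1)K)\geq\log|E|$.

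We define random maps $c_k:E\to E$. Let $c_0$ be the identity. For $k\geq1$ take independent Poisson processes on $E\times(0,\infty)$, of unit rate over each point of $E$. Set $c_k(v)=a$, where $(a,t)$ is the point of the $k$th process that minimizes the score $t\exp(2^{-k}d(v,a))$. By the prism formula, $c_{k+1}z-c_kz$ is a signed sum of the boundaries of the affine simplices
\begin{equation}\label{e:prism}
[c_kv_0,\dots,c_kv_i,c_{k+1}v_i,\dots,c_{k+1}v_n],\qquad0\leq i\leq n,
\end{equation}
where $[v_0,\dots,v_n]$ runs through the simplices of $z$. A simplex with a repeated vertex is the zero current, and we give it cost $0$. The cost of any other simplex is the $n$th power of its diameter.

Fix $[v_0,\dots,v_n]$ and $k\geq1$, and write $\beta=2^{-k}$. List the points of the $k$th process by their scores $t_1<t_2<\cdots$ for $v_0$, and let $a_1,a_2,\ldots\in E$ be their labels. The $t_l$ form a homogeneous Poisson process. The $a_l$ are independent of it and of each other, with law
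\[
\pi_k(a)=Z_k^{-1}e^{-\beta d(v_0,a)},\qquad Z_k=\sum_{a\in E}e^{-\beta d(v_0,a)}\in[1,|E|].
\]
Let $\nu_k$ be the number of $l$ with $t_l\leq e^{2\beta}t_1$. Since $d(v_0,v_i)\leq1$, each $c_kv_i$ is one of $a_1,\dots,a_{\nu_k}$. Given $t_{m+1}$, the earlier scores are distributed as $m$ independent uniform points of $[0,t_{m+1}]$. Therefore
\begin{equation}\label{e:geom}
\bP(\nu_k>m)=(1-e^{-2\beta})^m\leq(2\beta)^m.
\end{equation}
Put
\[
\varrho_k=\max_id(v_0,c_kv_i),\qquad\theta_k=\sum_{a\in E}\pi_k(a)\big(\beta d(v_0,a)\big)^n.
\]
We have $\varrho_k^n\leq\sum_{l\leq\nu_k}d(v_0,a_l)^n$. So for $0\leq m\leq n$,
\begin{equation}\label{e:moment}
\bE\big[\varrho_k^n1_{\nu_k>m}\big]\leq\beta^{-n}\theta_k\,\bE\big[\nu_k1_{\nu_k>m}\big]\leq A\beta^{m-n}\theta_k.
\end{equation}
The upper bounds in \eqref{e:geom} and \eqref{e:moment} also hold for $k=0$ if we set $\nu_0=n+1$ and $\theta_0=1$.

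The simplex \eqref{e:prism} has distinct vertices only if $\nu_k>i$ and $\nu_{k+1}>n-i$. Its diameter is at most $2\max\{\varrho_k,\varrho_{k+1}\}$. The two levels are independent, so \eqref{e:geom} and \eqref{e:moment} bound its expected cost by $A(\theta_k+\theta_{k+1})$.

To sum over $k$, let $\mu_k=\sum_a\pi_k(a)\beta d(v_0,a)$. Jensen's inequality gives $Z_{k+1}/Z_k\geq e^{\mu_k/2}$, and so $\sum_{k\geq1}\mu_k\leq2L$. Split the sum defining $\theta_k$ according to whether $\beta d(v_0,a)\leq2L$, and use $u^ne^{-u}\leq Ae^{-u/2}$ on the remaining terms. We get
\[
\theta_k\leq(2L)^{n-1}\mu_k+A|E|e^{-L}\leq(2L)^{n-1}\mu_k+A.
\]
Choose $k_0\leq AL$ with $K2^{(1-k_0)n}\leq\frac14$. The expected cost of all simplices \eqref{e:prism} with $k<k_0$ is at most $AKL^n$. With probability at least $\frac12$ the cost is at most twice this. By \eqref{e:geom}, with probability at least $\frac34$ every simplex of $c_{k_0}z$ has a repeated vertex. Some outcome has both properties. For it, $z=\sum_{k<k_0}(c_kz-c_{k+1}z)$ as currents, and (b) finishes the proof.
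\end{proof}

\subsection{The proofs of Theorems \ref{t:A} and \ref{t:B}}
\begin{proof}[Proof of Theorem \ref{t:B}]
In (1) and (2) we may assume $\kappa\geq0$, since $\cC+tI\subset\cC$ for $t\geq0$. Embed the separable space $\bar X$ isometrically in $\ell^\infty$.

(1) By Lemma \ref{l:dense}, some finite sum of cells is within $\frac1j$ of $T$. By (c) and (a), this sum equals $f_\#\cur N$ for some $N$ and $f$ as in Proposition \ref{p:real}. Apply that proposition with $\eta=\frac1j$.

(2) Cone each $\sigma_i$ linearly to one fixed point of $X$, and cut the cone parameter into $\lfloor D\rfloor+1$ equal intervals. By (b), $T$ is a sum of at most $K(1+D)$ cells of size $A$. Subdivide these as in (c), with an integer $m\leq A(1+\kappa)^{1/2}$ large enough that the spheres in (a) have curvature greater than $\kappa$. Their total volume is at most $AmK(1+D)$. Their images lie in the closed convex hull of $X$, which has diameter $D$. Proposition \ref{p:real} now gives the first bound. For the second, use the cells of Proposition \ref{p:random} instead. This is allowed whenever $\kappa$ is less than the curvatures of the finitely many corresponding spheres.

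(3) Manifolds with $\Rm-\kappa I\in\cC$ have $\Ric\geq(n-1)\kappa$. By the Bishop--Gromov inequality, they contain at most $m=m(n,\kappa)$ points with mutual distances in $(1,3)$. By Theorem \ref{t:SW}, the same holds in any compact $\scF$-limit. A small sphere with $m+1$ thin spikes of length one is therefore not such a limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Subdivide the triangulation of Theorem \ref{t:tri} a bounded number of times and order its vertices. This shows that $M$ has complexity at most $AV$. Apply Theorem \ref{t:B}(2).
\end{proof}

\begin{remark}
The exponent $n/2$ in Theorem \ref{t:B} cannot be increased. Suppose $p>n/2$ and $\int_{M_j}(\Rm-I)_-^p\to0$. If the limit is nonzero, the volumes are bounded below. Aubry's integral version of Myers' theorem \cite{Au} then gives $\limsup\diam(M_j)\leq\pi$, so the limit cannot be a manifold of larger diameter.
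\end{remark}

\section{Hyperbolic Surfaces and Lower Volume Bounds}\label{s:lower}
In this section we prove Theorem \ref{t:C}. Let $\Sigma$ be a closed oriented hyperbolic surface with $\inj(\Sigma)\geq1$ and area form $\omega$. The lift of $\omega$ to $\bH^2$ has a primitive $\alpha$ of norm one, namely $dx/y$ in the upper half plane.

\begin{lemma}\label{l:surface}
Let $U$ be a compact smooth domain, possibly disconnected, in a closed oriented surface of genus $\gamma$. Let $F:U\to\Sigma$ be smooth, and let $\ell$ be the length of $F|_{\partial U}$. Then
\[
\Big|\int_UF^*\omega\Big|\leq A\big((\gamma-1)_++\ell\big).
\]
\end{lemma}
\begin{proof}
A boundary curve whose image has length less than $1$ is null homotopic in $\Sigma$. Cap all such curves by discs and extend $F$. Using $\alpha$, we see that the integral changes by at most $\ell$. The components of the capped surface have genera $\gamma_i$ and $b_i$ boundary curves, with $\sum\gamma_i\leq\gamma$ and $\sum b_i\leq\ell$. Spheres and tori map to $\Sigma$ with degree zero, so we discard them. Each remaining component has $\gamma_i+b_i\leq2(\gamma_i-1)_++2b_i$. Together they can be triangulated with at most $A((\gamma-1)_++\ell)$ triangles.

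Lift $F$ on one triangle. Its integral is the signed area of the geodesic triangle with the same vertices, plus one term for each edge. That area is less than $\pi$ in absolute value. The term of an edge is the integral of $\alpha$ around the loop formed by its image and the corresponding geodesic. It is a signed area, so it does not depend on the lift. These terms therefore cancel on interior edges, and the boundary edges contribute at most $2\ell$.
\end{proof}

The next proposition is the only place where the lower bound on scalar curvature is used.

\begin{proposition}\label{p:key}
Let $N$ be a closed oriented Riemannian $3$-manifold. Let $x,\chi,\psi$ be smooth functions with $0\leq\chi\leq1$ and $0<\psi\leq1$, and let $F$ be a smooth map from a neighborhood of $\operatorname{supp}\chi$ to $\Sigma$. Suppose that
\[
|\nabla x|\leq\Lambda,\qquad|dF|\leq\Lambda,\qquad|\nabla\chi|+|\nabla\psi|\leq\Lambda\psi^{3/2},\qquad R\geq-\Lambda\psi.
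\]
Then, for a constant $A_\Lambda$ depending only on $\Lambda$,
\[
\Big|\int_N\chi\,dx\wedge F^*\omega\Big|\leq A_\Lambda\int_N\psi.
\]
\end{proposition}
\begin{proof}
Write $\beta=\chi F^*\omega$. For $t\in\R$, let $\Omega_t$ minimize
\[
E_t(\Omega)=\operatorname{Per}(\Omega)+\int_\Omega\psi\,(x-t)
\]
among all sets of finite perimeter in $N$. By the standard regularity theory, $S_t=\partial\Omega_t$ is a smooth closed surface, possibly empty or disconnected. Its mean curvature is $h=\psi\,(t-x)$.

\emph{Step 1: the genus of the slices.} Let $S$ be a component of $S_t$, of genus $\gamma$ and outer normal $\nu$. The second variation with unit speed on $S$ gives
\[
\int_S\big(\Ric(\nu,\nu)+|\mathrm{II}|^2+\partial_\nu h\big)\leq0.
\]
Also $|\nabla h|\leq\Lambda\psi+\Lambda\psi^{1/2}|h|$. The Gauss equation and the Gauss--Bonnet theorem yield
\[
8\pi(\gamma-1)\leq\int_S\big(-R-h^2+2|\nabla h|\big)\leq(3\Lambda+\Lambda^2)\int_S\psi.
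\]
Apply Lemma \ref{l:surface} to $S\cap\{\chi\geq s\}$ for almost every $s\in(0,1)$, and integrate in $s$. Using the coarea formula and $|\nabla\chi|\leq\Lambda\psi$, and summing over the components, we get
\begin{equation}\label{e:slice}
\Big|\int_{S_t}\beta\Big|\leq A_\Lambda\int_{S_t}\psi.
\end{equation}

\emph{Step 2: the weighted area of the slices.} For $t<t'$, compare $\Omega_t$ with $\Omega_t\cap\Omega_{t'}$, and $\Omega_{t'}$ with $\Omega_t\cup\Omega_{t'}$. Submodularity of the perimeter gives $(t'-t)\int_{\Omega_t\setminus\Omega_{t'}}\psi\leq0$. So the sets increase with $t$, up to null sets. They are empty for $t<\min x$ and equal to $N$ for $t>\max x$. Hence $w(p)=\inf\{t\in\mathbb Q:p\in\Omega_t\}$ is bounded, and $\{w<t\}=\Omega_t$ up to a null set for almost every $t$.

For a bounded function $u$, the coarea formula and Fubini's theorem give
\[
J(u):=\int_N|Du|+\frac12\int_N\psi\,(u-x)^2=\int_\R\Big(E_t(\{u<t\})-\int_{\{x<t\}}\psi\,(x-t)\Big)dt.
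\]
Thus $w$ has bounded variation and minimizes $J$. For $0<\theta<1$, the competitor $u=w+\theta\psi\,(x-w)$ satisfies $u-x=(1-\theta\psi)(w-x)$ and
\[
|Du|\leq(1-\theta\psi)|Dw|+\theta\psi|\nabla x|+\theta|\nabla\psi||w-x|.
\]
Divide $J(u)-J(w)\geq0$ by $\theta$ and let $\theta\to0$. We obtain
\[
\int_N\psi|Dw|+\int_N\psi^2(w-x)^2\leq\Lambda\int_N\big(\psi+\psi^{3/2}|w-x|\big).
\]
Young's inequality and the coarea formula now give
\begin{equation}\label{e:energy}
\int_\R\int_{S_t}\psi\,dt+\int_N\psi^2(w-x)^2\leq A_\Lambda\int_N\psi.
\end{equation}

\emph{Step 3: conclusion.} By Stokes' theorem, $\int_{S_t}\beta=\int_{\Omega_t}d\beta$ and $\int_Nd\beta=0$. Hence $\int_\R\int_{S_t}\beta\,dt=-\int_Nw\,d\beta$. Since $\int_Ndx\wedge\beta=-\int_Nx\,d\beta$, we have
\[
\int_Ndx\wedge\beta=\int_\R\int_{S_t}\beta\,dt+\int_N(w-x)\,d\chi\wedge F^*\omega.
\]
The first term is controlled by \eqref{e:slice} and \eqref{e:energy}. The integrand in the second is bounded by $A_\Lambda\psi^{3/2}|w-x|\leq A_\Lambda(\psi+\psi^2(w-x)^2)$, so \eqref{e:energy} controls it too.
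\end{proof}

To apply this, we need a retraction onto $\Sigma$ whose Lipschitz constant does not grow with the size of its domain.

\begin{lemma}\label{l:retract}
Suppose $\inj(\Sigma)>12r$ and $\Sigma$ is isometrically embedded in a metric space $Z$. Then there is a locally $6$-Lipschitz retraction $F:\{z:d(z,\Sigma)<r\}\to\Sigma$.
\end{lemma}
\begin{proof}
The covering $\pi:\bH^2\to\Sigma$ preserves distances on closed balls of radius $6r$. Given $z$, choose $\xi_0\in\bH^2$ with $d(z,\pi\xi_0)<r$, and define
\[
u_z(\xi)=\min\{2d(z,\pi\eta)+d(\eta,\xi):d(\eta,\xi_0)\leq6r\},\qquad\xi\in\bH^2.
\]
If $4r\leq d(\eta,\xi_0)\leq6r$, then $2d(z,\pi\eta)\geq d(\eta,\xi_0)+2r$, so $\eta$ gives a larger value than $\xi_0$ does. The minimum is thus attained within $4r$ of $\xi_0$. After a deck transformation, any other choice of base point lies within $2r$ of $\xi_0$ and therefore gives the same function. So $u_z$ is well defined up to deck transformations. For $z,z'$ within $r$ of $\pi\xi_0$ we have $|u_z-u_{z'}|\leq2d(z,z')$.

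Regard $\bH^2$ as the hyperboloid in Minkowski space, and put
\[
V_z=\int_{\bH^2}e^{-3u_z(\xi)}\xi\,d\xi.
\]
The integral converges because $u_z\geq d(\xi_0,\cdot)-6r$, and it is future timelike. Write $V_z=a_z\xi_z$ with $a_z>0$ and $\xi_z\in\bH^2$, and set $F(z)=\pi\xi_z$. If $z=\pi\xi_0$, then $u_z=d(\xi_0,\cdot)$, and $F(z)=z$ by rotational symmetry.

Let $z,z'$ be as above, with $s=d(z,z')$ and $a_z\leq a_{z'}$. The vector $e^{6s}V_z-V_{z'}$ lies in the closed future cone. There is a future null vector $v$ with $-\langle v,\xi_z\rangle=1$ and $-\langle v,\xi_{z'}\rangle=e^{d(\xi_z,\xi_{z'})}$. Pairing with it gives $e^{6s}a_z\geq a_{z'}e^{d(\xi_z,\xi_{z'})}$. Hence $d(\xi_z,\xi_{z'})\leq6s$.
\end{proof}

\begin{proposition}\label{p:lower}
Let $r\geq8$ and $\inj(\Sigma)>12r$. Let $(X,d,T)$ be a compact integral current space containing an isometric copy of $\Sigma\times[-r,r]$. Suppose the open $r$-neighborhood of $\Sigma\times\{0\}$ in $X$ is $\Sigma\times(-r,r)$, and $T$ is integration with multiplicity one there. If closed oriented $3$-manifolds $M_j$ with $R_{g_j}\geq-r^{-2}$ converge to $X$ in the $\scF$-sense, then
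\[
\liminf_{j\to\infty}\vol(M_j)\geq cr^2\area(\Sigma).
\]
\end{proposition}
\begin{proof}
By Theorem \ref{t:SW}, we may assume that the convergence takes place in $\ell^\infty$. Identify $\Sigma$ with $\Sigma\times\{0\}$, and let $F$ be the retraction of Lemma \ref{l:retract}. Put $\rho=\min\{d(\cdot,\Sigma),r\}$. Let $x$ be a $1$-Lipschitz extension to $\ell^\infty$ of the second coordinate of $\Sigma\times[-r,r]$. For each integer $s\in[r/4,r/2]$ define
\[
\chi_s=1-\zeta(\rho-s),\qquad\psi_s=\frac1{1+(\rho-s)^2}.
\]
On $M_j$ we have $|\nabla\chi_s|+|\nabla\psi_s|\leq A\psi_s^{3/2}$ and $R_{g_j}\geq-2\psi_s$. On a fixed $M_j$, approximate $\rho$, $x$, and $F$ locally uniformly by smooth maps, at most doubling their local Lipschitz constants. Proposition \ref{p:key} applies with an absolute constant $\Lambda$. Passing to the limit in the approximation gives
\begin{equation}\label{e:shell}
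\Big|\int_{M_j}\chi_s\,dx\wedge F^*\omega\Big|\leq A\int_{M_j}\psi_s.
\end{equation}

Write $\omega$ as a finite sum of forms $f_0\,df_1\wedge df_2$ with $f_i\in C^\infty(\Sigma)$. Multiply each $f_i\circ F$ by a Lipschitz function of $\rho$ that equals $1$ for $\rho\leq3r/4$ and $0$ for $\rho\geq7r/8$. The products are Lipschitz on $\ell^\infty$, and they agree with $f_i\circ F$ near $\operatorname{supp}\chi_s$. By weak convergence of currents, the left side of \eqref{e:shell} converges to the corresponding quantity on $\Sigma\times(-r,r)$.

The restriction of $F$ to each $\Sigma\times\{t\}$ is homotopic to the identity, and $\chi_s=1$ for $|t|\leq s$. So the limit is at least $2s\area(\Sigma)\geq\frac r2\area(\Sigma)$. There are at least $r/8$ values of $s$, and $\sum_s\psi_s\leq5$ pointwise. Summing \eqref{e:shell} over $s$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
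Take the surfaces $\Sigma_k$ of Theorem \ref{t:surf}, and put $r_k=\inj(\Sigma_k)/13$. After passing to a subsequence, $r_k\geq8^k$ for all $k\geq1$. Let
\[
Y_k=\Sigma_k\times(\R/4r_k\mathbb Z),\qquad V_k=4r_k\area(\Sigma_k).
\]
Then $|\sec|\leq1$ and $\inj\geq1$ on $Y_k$. The numbers $r_k$, $\diam(Y_k)$, and $\log V_k$ are comparable, uniformly in $k$.

(1) Proposition \ref{p:lower} gives $\liminf_j\vol(M_j)\geq cr_kV_k$, which is the lower bound. The upper bound is Theorem \ref{t:B}(2) with $\cC=\{R>0\}$, $\kappa=0$, $K\leq AV_k$, and $D\leq A\log V_k$.

(2) Multiply the distances of $Y_k$ by $\lambda_k$, where $\lambda_k^3V_k=2^{-k}$. Since $V_k\geq r_k^3$, we have $\lambda_kr_k\leq2^{-k/3}$. So the rescaled diameters tend to zero. Choose a point of each $Y_k$ with circle coordinate $2r_k$, and glue the rescaled manifolds together at these points. The resulting space $X$ is compact and geodesic. With the cycle $T=\sum_k\cur{Y_k}$, of mass one, it is an integral current space.

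Suppose $M_j\to X$ and $R_{g_j}\geq-\sigma$. For large $k$ we have $\sigma\lambda_k^2\leq r_k^{-2}$. Fix such a $k$, multiply all distances by $\lambda_k^{-1}$, and apply Proposition \ref{p:lower}. Scaling back gives
\[
\liminf_{j\to\infty}\vol(M_j)\geq cr_k\lambda_k^3V_k\geq c\,4^k.
\]
Since $k$ can be taken arbitrarily large, $\vol(M_j)\to\infty$.
\end{proof}

\begin{remark}
The curvature bound is essential in Theorem \ref{t:C}(2). By Lemma \ref{l:flat}, finite connected sums of the rescaled $Y_k$ along small necks converge to $X$ with bounded volume and diameter.
\end{remark}

\end{document}
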